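\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conventionA}{Convention A}

\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\kac}{k_{\mathrm{AC}}}
\newcommand{\kdc}{k_{\mathrm{DC}}}
\newcommand{\acu}{AC$_{\mathrm{u}}$}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}
\title{Multiprong Attacks and the Remaining Control Problems for Schulze and Bucklin Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012, Parkes and Xia began classifying the complexity of control in
Schulze elections. A year later, three of the 22 standard control types
remained: preventing a candidate's victory by adding candidates, with or
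without a limit, and by deleting candidates. We settle all three, in both
winner models, and also study the multiprong attack that adds and deletes at
once. Both adding problems are in P. The two-prong problem is NP-complete,
and its prongs can be folded into one, so the deleting problem is NP-complete
too. Unless $\mathrm{P}=\mathrm{NP}$, this refutes a polynomial-time claim
published in 2024. We also show that deleting is fixed-parameter tractable in
the budget, whereas the two-prong problem is W[1]-hard. Finally, we prove NP-completeness of
the one standard control problem that was open for Bucklin elections.
\end{abstract}

\section{Introduction}\label{sec:intro}

Schulze's election system~\cite{Sch11} compares two candidates by the
strongest chains of head-to-head victories that lead from each to the other.
It is widely used in practice, with the Debian project and the Wikimedia
Foundation among its adopters. So it is natural to ask how hard it is to
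change its outcome by control, that is, by changing who takes part in the
election. One basic part of this question has stayed unresolved since 2012:
Can an attacker who adds or deletes candidates efficiently find a way to keep
a given candidate from winning?

The attacker must cut all strong paths from the despised candidate to some
rival while keeping a strong path in the opposite direction. These demands
conflict, which is an obstacle to algorithms. On the other hand, any rival
will do, which is an obstacle to reductions: Each gadget brings new
candidates, and one of them may become a rival cheaply.

One of our problems comes from Faliszewski, Hemaspaandra, and
Hemaspaandra~\cite{FHH11}, who proposed treating several kinds of control as
prongs of a single \emph{multiprong} attack. They observed that the joint
problem can be the more convenient one to analyze, and they used this to get
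algorithms for individual prongs. We use it to get hardness for an individual
prong as well. When both adding candidates (AC) and deleting candidates (DC)
are allowed, one prong can build the rival's path while the other pays for
the side effects. This gives a short reduction, and cloning then lets
deletions do the work of both prongs.

We obtain the following results on destructive control. Each holds in both
the unique-winner and the nonunique-winner model.
\begin{enumerate}
\item Schulze-AC is in P, with or without a limit on the number of additions
(Theorem~\ref{thm:ac}).
\item Schulze-AC+DC and Schulze-DC are NP-complete, even for 36 voters
(Theorems~\ref{thm:acdc} and~\ref{thm:dc}).
\item With $m$ candidates, Schulze-AC+DC can be solved in time
$4^{\kdc}m^{\min(\kac,\kdc)}$ times a polynomial, where $\kac$ and $\kdc$ are
the two budgets. Under the Exponential Time Hypothesis the exponent of $m$ is
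optimal up to a constant factor (Theorems~\ref{thm:joint}
and~\ref{thm:lower}).
\item For Bucklin elections, control by partition of voters in the
ties-promote model is NP-complete (Theorem~\ref{thm:bucklin}).
\end{enumerate}
Together with earlier work, these results classify all 22 standard control
types for both systems.

\smallskip\noindent\textbf{Related work.}
Constructive control is due to Bartholdi, Tovey, and Trick~\cite{BTT92}, and
destructive control to Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR07}.
See~\cite{FR16,CKN25} for surveys.

Parkes and Xia~\cite{PX12} proved the first resistances for Schulze. Menton
and Singh~\cite{MS13} treated the remaining standard types except for the
three studied here. They gave Turing reductions from those three to a problem
they called path-preserving vertex cut. Hemaspaandra, Lavaee, and
Menton~\cite{HLM16} proved fixed-parameter tractability results in which the
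parameter is the number of candidates.

The closest work is that of Maushagen et al.~\cite{MNN24}. They repair the
proof of~\cite{MS13} for constructive DC, study variants of the cut problem,
and note that destructive AC+DC is the only combination of prongs that
Schulze is not known to resist. They list as open destructive AC in both
winner models and destructive DC in the unique-winner model. For destructive
DC in the nonunique-winner model they state a polynomial-time algorithm.
\emph{Theorem~\ref{thm:dc} contradicts that statement unless
$\mathrm{P}=\mathrm{NP}$.} We discuss the discrepancy in
Section~\ref{sec:earlier}. Recent hardness results for unseating a Schulze
winner by choosing party nominees (see Cechl\'arov\'a et al.~\cite{CRSS26})
require exactly one candidate from each party to run. No such constraint is
available in standard control.

Control in Bucklin elections was studied by Erd\'elyi, Piras, and
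Rothe~\cite{EPR10} and by Erd\'elyi et al.~\cite{EFRS15}. The latter paper
classifies 21 of the 22 types. For the last one it proves hardness only for
the more general fallback system, and we know of no later resolution.

\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:multi} defines the
two-prong problem and proves its structural properties.
Section~\ref{sec:schulze} classifies destructive candidate control in
Schulze, and Section~\ref{sec:fpt} considers small budgets.
Section~\ref{sec:bucklin} treats Bucklin, and Section~\ref{sec:concl}
concludes.

\section{Preliminaries}\label{sec:prelim}

\textbf{Elections.}
An election $(C,V)$ consists of a set $C$ of candidates and a collection $V$
of votes, each a linear order on $C$. For $X\subseteq C$, the election $(X,V)$
is obtained by restricting the votes to $X$. The \emph{margin} $\mu(x,y)$ is
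the number of votes that rank $x$ above $y$ minus the number that rank $y$
above $x$. It does not depend on which other candidates are present.

\begin{conventionA}
Fix an order on all candidates. Inside a vote, a set $X$ stands for its
members in that order, and $\rev{X}$ stands for its members in the opposite
order.
\end{conventionA}

For distinct $x,y\in X$, let $P_X(x,y)$ be the maximum of
$\min_i\mu(x_{i-1},x_i)$ over all sequences $x=x_0,x_1,\ldots,x_j=y$ of
distinct members of $X$. We say that $x$ \emph{defeats} $y$ in $X$ if
$P_X(x,y)>P_X(y,x)$. The \emph{Schulze} winners of $(X,V)$ are the undefeated
candidates.\footnote{Some authors use only positive margins, which replaces
$P_X$ by $\max(P_X,0)$. The defeats are the same, because $P_X(x,y)\le0$
implies $P_X(y,x)\ge\mu(y,x)\ge0$.} The defeat relation is transitive and can
be computed in polynomial time~\cite{Sch11}.

The \emph{level-$j$ score} of a candidate is the number of votes that rank
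that candidate in the top $j$ positions. The \emph{decisive level} is the
least $j$ at which some score is a majority, that is, exceeds $\|V\|/2$. The
\emph{Bucklin} winners are the candidates with the highest score at that
level. If $V$ is empty one may let everybody win or nobody win. Our proof
covers both conventions.

\smallskip\noindent\textbf{Computational complexity.}
We use three standard NP-complete problems~\cite{GJ79,CFK15}. In X3C we are
given a set $B$ of size $3k$ and a family $\calS$ of $3$-subsets of $B$, and
we ask for an exact cover, that is, a subfamily that contains each element
exactly once. In Hitting Set we ask for at most $k$ elements that meet every
set of a given family. In Multicolored Clique we are given a graph whose
vertices are split into $k$ classes, and we ask for a clique with one vertex
in each class.

A problem with parameter $k$ is in FPT if each instance $I$ can be solved in
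time $f(k)|I|^{O(1)}$ for a computable $f$. For the parameter $k$, Hitting Set
is W[2]-hard and Multicolored Clique is W[1]-hard. Under the Exponential Time
Hypothesis (ETH), Multicolored Clique has no $f(k)|I|^{o(k)}$-time algorithm
for any computable $f$. See~\cite[Chapters 13 and 14]{CFK15} for these facts.

\section{Multiprong Control in Schulze}\label{sec:multi}

In this section we define the two-prong problem, describe what a minimal
successful attack looks like, and show how to simulate two prongs by one.

\subsection{The Definition}

The attacker's target is a despised candidate $d$. In the
\emph{nonunique-winner model} the goal is that $d$ not be a winner. In the
\emph{unique-winner model} the goal is that $d$ not be a unique winner. Given
the votes and the model, we call a candidate set $X$ with $d\in X$
\emph{successful} if the goal holds in the Schulze election $(X,V)$.

\begin{definition}[\cite{FHH11}]
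An instance of destructive Schulze-AC+DC consists of disjoint sets $C$ and $A$
of candidates, votes $V$ over $C\cup A$, a candidate $d\in C$, and nonnegative
integers $\kac$ and $\kdc$. The question is whether there are $A'\subseteq A$
and $D\subseteq C-\{d\}$ with $\|A'\|\le\kac$ and $\|D\|\le\kdc$ such that
$(C-D)\cup A'$ is successful.
\end{definition}

The members of $A$ are called \emph{spoilers}. AC is the case $\kdc=0$, and DC
is the case $A=\emptyset$. We write \acu{} in place of AC when additions are
unlimited, that is, when $\kac=\|A\|$.

If a type of control can change the outcome at all, an election system is
called \emph{vulnerable} to it when the decision problem is in P and
\emph{resistant} to it when the problem is NP-hard. The standard types that we
study are known to be able to change the outcome~\cite{MS13,EFRS15}. All our
problems are in NP, since one can guess the attack and compute the winners.

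\subsection{Witnesses and Minimal Attacks}

To handle the two models together, let $\delta=0$ in the nonunique-winner
model and $\delta=1$ in the unique-winner model. For an integer $t$, let $G_t$
be the directed graph on $C\cup A$ whose arcs are the pairs $(x,y)$ with
$\mu(x,y)\ge t$, and let $G_t[X]$ be the subgraph induced by $X$. Then
$P_X(x,y)\ge t$ if and only if $G_t[X]$ has a path from $x$ to $y$.

A \emph{witness} for $X$ is a pair $(c,t)$, with $c\in X-\{d\}$ and
$-\|V\|\le t\le\|V\|$, such that $G_t[X]$ has a path from $c$ to $d$ and
$G_{t+\delta}[X]$ has no path from $d$ to $c$. We call $c$ the \emph{rival}.

\begin{lemma}\label{lem:witness}
For each candidate set $X$ containing $d$, the following are equivalent:
(a)~$X$ is successful; (b)~$P_X(c,d)+\delta>P_X(d,c)$ for some
$c\in X-\{d\}$; (c)~$X$ has a witness.
\end{lemma}
\begin{proof}
For $\delta=0$, (a) and (b) are equivalent by definition. For $\delta=1$ we
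must show that $d$ is a unique winner exactly if $d$ defeats everyone else.
The ``if'' direction is immediate. Suppose that $d$ is the only winner. Since
defeat is a strict partial order on a finite set, each nonwinner is defeated
by some winner, and hence by $d$.

If (b) holds for $c$, then $(c,P_X(c,d))$ is a witness. If $(c,t)$ is a
witness, then $P_X(d,c)<t+\delta\le P_X(c,d)+\delta$.
\end{proof}

The next lemma concerns both prongs at once, and all our algorithms come from
it. It says that for a suitable rival, the path to be preserved lies on $d$'s
side of the cut, except for its first vertex.

\begin{lemma}\label{lem:minimal}
Suppose that $X=(C-D)\cup A'$ is successful and that $(C-D)\cup A''$ is not
successful for any $A''\subsetneq A'$. Then there are a witness $(c,t)$ for
$X$ and a path $\pi$ from $c$ to $d$ in $G_t[X]$ such that
\begin{enumerate}
\item[(a)] every vertex of $\pi$ other than $c$ is reachable from $d$ in
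$G_{t+\delta}[X]$, and
\item[(b)] every member of $A'$ lies on $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any witness $(c_0,t)$ for $X$ and a path from $c_0$ to $d$ in $G_t[X]$.
Its first vertex is not reachable from $d$ in $G_{t+\delta}[X]$, and its last
vertex is. Let $c$ be the last vertex of the path that is not reachable, and
let $\pi$ be the part of the path from $c$ on. Then $(c,t)$ is a witness and
(a) holds.

Now remove from $X$ the members of $A'$ that are not on $\pi$. This keeps
$\pi$ and creates no new path, so $(c,t)$ is still a witness. By the
minimality of $A'$ nothing was removed, which proves (b).
\end{proof}

\subsection{Folding Two Prongs into One}

Hardness always passes from a prong to any multiprong problem containing
it~\cite{FHH11}. We need a transfer in the opposite direction. We put all
spoilers into the election, so that declining to add one becomes a deletion.
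We then make the original deletions so expensive that these new ones hardly
count. The latter step is a use of independence of
clones~\cite{Tid87,Sch11}, and we prove the form that we need.

\begin{theorem}\label{thm:fold}
In each winner model, destructive Schulze-\acu+DC polynomial-time many-one
reduces to destructive Schulze-DC. The reduction preserves the number of
voters.
\end{theorem}
\begin{proof}
Let $(C,A,V,d,k)$ be an instance with deletion budget $k$, and let
$q=\|A\|+1$. In every vote, replace each $x\in C-\{d\}$ by $q$ consecutive
clones of $x$. The new election contains $d$, all the clones, and all of $A$.
Its deletion budget is $k'=qk+\|A\|$.

Let $\varphi$ map each clone to its original and fix $d$ and the members of
$A$. If $\varphi(x)\ne\varphi(y)$, then the new margin of $x$ over $y$ is
$\mu(\varphi(x),\varphi(y))$. Let $Y$ be a set of candidates of the new
election with $d\in Y$, and let $X=\varphi(Y)$. A path in $Y$ maps to a walk
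in $X$ with the same margins, once steps between clones of the same candidate
are dropped. Conversely, a path in $X$ lifts to $Y$ under any choice of
preimages of its vertices. Hence $P_Y(d,y)=P_X(d,\varphi(y))$ and
$P_Y(y,d)=P_X(\varphi(y),d)$ for all $y\in Y-\{d\}$. By
Lemma~\ref{lem:witness}, $Y$ is successful if and only if $X$ is.

If $(C-D)\cup A'$ is successful and $\|D\|\le k$, then we delete $A-A'$ and
all clones of members of $D$. This succeeds with at most $k'$ deletions.
Conversely, suppose that at most $k'$ deletions leave a successful set $Y$.
Since $k'<q(k+1)$, at most $k$ members of $C$ lose all their clones. So the
successful set $\varphi(Y)$ has the form $(C-D)\cup A'$ with $\|D\|\le k$.
\end{proof}

\section{Destructive Candidate Control in Schulze}\label{sec:schulze}

We now consider adding candidates, then adding and deleting together, and
finally deleting alone.

\subsection{Control by Adding Candidates}

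As in the maximin algorithms of~\cite{FHH11}, we guess a rival and a
threshold and see which choices are then forced. One might fear that several
spoilers, each harmless alone, together form a path from $d$ to the rival.
Lemma~\ref{lem:minimal} lets us judge the spoilers one at a time.

\begin{theorem}\label{thm:ac}
In both winner models, Schulze is vulnerable to destructive AC control and to
destructive \acu{} control.
\end{theorem}
\begin{proof}
We compute a smallest $A'\subseteq A$ such that $C\cup A'$ is successful, or
find that there is none. This solves both problems. For each
$c\in(C\cup A)-\{d\}$ and each $t$, $-\|V\|\le t\le\|V\|$, we do the
following.
\begin{enumerate}
\item Let $Y=C\cup\{c\}$. Let $S$ be the set of vertices from which $c$ is
reachable in $G_{t+\delta}[Y]$, including $c$. If $d\in S$, go to the next
pair $(c,t)$.
\item Call a spoiler in $A-\{c\}$ \emph{safe} if $G_{t+\delta}$ has no arc
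from it to a member of $S$.
\item Among the paths from $c$ to $d$ in $G_t$ that use only members of $Y$
and safe spoilers, find one with the fewest members of $A$. If there is such
a path, record its set of spoilers.
\end{enumerate}
We output a smallest recorded set, if any. Step~3 is a shortest-path
computation with vertex costs $0$ and $1$, so the running time is polynomial.

Suppose that $A'$ is recorded for $(c,t)$, and let $X=C\cup A'$. Then $G_t[X]$
contains the path found in Step~3. No arc of $G_{t+\delta}[X]$ enters $S$ from
outside $S$. For a tail in $Y$ this follows from the definition of $S$, and
every other member of $X$ is safe. As $d\notin S$ and $c\in S$, the pair
$(c,t)$ is a witness for $X$. So every recorded set succeeds.

Conversely, let $A'$ be a smallest set for which $X=C\cup A'$ is successful.
Take $c$, $t$, and $\pi$ from Lemma~\ref{lem:minimal}, with $D=\emptyset$, and
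consider the iteration for $(c,t)$. Since $Y\subseteq X$, every member of $S$
reaches $c$ in $G_{t+\delta}[X]$. So $d$ reaches no member of $S$ in that
graph, and in particular $d\notin S$. By Lemma~\ref{lem:minimal}, $d$ does
reach every member of $A'-\{c\}$ in that graph. Hence all these spoilers are
safe. Thus $\pi$ is eligible in Step~3, and a set of size at most $\|A'\|$ is
recorded.
\end{proof}

\subsection{Control by Adding and Deleting Candidates}

With a second prong, the attacker can make an unsafe spoiler safe by deleting
the candidates it points to. One deletion may serve many spoilers, and this
sharing is the source of hardness.

We reduce from the following problem, which we call \emph{Family Cover}. We
are given a set $U$, an integer $k$ with $0\le k\le\|U\|$, and nonempty
families $\calF_1,\ldots,\calF_r$, $r\ge1$, of one- or two-element subsets of
$U$. A \emph{cover} is a set $K\subseteq U$ such that each $\calF_i$ has a
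member contained in $K$. We ask whether there is a cover of size at most $k$.
When all members of all families are singletons this is Hitting Set, so
Family Cover is NP-hard.

Our construction has one layer of spoilers per family. Choosing a path through
layers and paying once per label is familiar from the minimum label path
problem (see~\cite{HMS07}). Blocks of $k+1$ candidates that cannot be deleted
entirely appear in~\cite{MS13}. What we have to add is a way to exclude
unintended rivals. We make every spoiler reachable from $d$, and we join the
other possible rivals in a cycle so that reaching one of them is enough.

\begin{lemma}\label{lem:construction}
From an instance of Family Cover one can compute in polynomial time sets $C$
and $A$, a candidate $d\in C$, and 36 votes $V$ over $C\cup A$ such that the
following hold.
\begin{enumerate}
\item[(a)] If there is a cover of size at most $k$, then $d$ can be made a
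nonwinner by adding $r$ spoilers and deleting at most $k$ candidates.
\item[(b)] If $d$ can be kept from being a unique winner by adding any number
of spoilers and deleting at most $k$ candidates, then there is a cover of size
at most $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C=\{d,c\}\cup U\cup L\cup T$, where $L$ and $T$ each consist of $k+1$ new
candidates. Let $A=A_1\cup\cdots\cup A_r$, where
$A_i=\{a_{i,e}\mid e\in\calF_i\}$. We put $A_0=\{c\}$ and call
$\Gamma=\{c\}\cup U\cup L$ the \emph{core}.

The positive margins, which we refer to as arcs, are listed below. An arrow
between sets stands for all arcs from the first set to the second. Every pair
that is not joined by an arc is tied.
\begin{center}
\begin{tabular}{c|l}
\hline
Margin & Arcs\\
\hline
6 & $d\to T$ and $T\to A$\\
6 & $A_{i-1}\to A_i$ for $1\le i\le r$\\
6 & $a_{i,e}\to u$ for each spoiler $a_{i,e}$ and each $u\in e$\\
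6 & $U\to c$, $c\to L$, and $L\to U$\\
4 & $A_r\to d$\\
2 & $d\to\Gamma$\\
\hline
\end{tabular}
\end{center}

We realize these margins by the method of McGarvey~\cite{McG53}, in the form
of Erd\H{o}s and Moser~\cite{EM64}. A \emph{batch} is a set of arcs
$X_1\to Y_1,\ldots,X_j\to Y_j$, where the $2j$ sets are pairwise disjoint and
possibly empty. If $R$ is the set of all other candidates, then the two votes
\begin{gather*}
X_1>Y_1>\cdots>X_j>Y_j>R,\\
\rev{R}>\rev{X_j}>\rev{Y_j}>\cdots>\rev{X_1}>\rev{Y_1}
\end{gather*}
contribute $2$ to each arc of the batch and cancel on all other pairs. Fix an
order on $U$. The arcs of margin $6$ split into five batches:
\begin{enumerate}
\item the arcs from each $a_{i,e}$ to the first element of $e$, grouped by
their heads, together with $d\to T$ and $c\to L$;
\item the arcs from each $a_{i,e}$ to the second element of $e$, if it has
one, grouped by their heads;
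\item $T\to A$ and $U\to c$;
\item $A_{i-1}\to A_i$ for odd $i$, together with $L\to U$;
\item $A_{i-1}\to A_i$ for even $i$.
\end{enumerate}
We take three pairs of votes for each of these, two pairs for the batch
$A_r\to d$, and one pair for the batch $d\to\Gamma$. This makes 36 votes.

(a) Let $K$ be a cover of size at most $k$, and choose $e_i\in\calF_i$ with
$e_i\subseteq K$. Add the spoilers $a_i=a_{i,e_i}$, delete $K$, and call the
resulting candidate set $X$. The path $c,a_1,\ldots,a_r,d$ shows that
$P_X(c,d)\ge4$. Since every $e_i$ has been deleted, the only arcs within $X$
that leave $\{d\}\cup T\cup\{a_1,\ldots,a_r\}$ are those from $d$ to the core.
So $P_X(d,c)\le2$, and $c$ defeats $d$.

(b) Suppose that $d$ is not a unique winner on $X=(C-D)\cup A'$, where
$\|D\|\le k$. By Lemma~\ref{lem:witness} there is an $x\in X-\{d\}$ with
\begin{equation}\label{eq:rival}
P_X(d,x)\le P_X(x,d)\le4,
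\end{equation}
where the second inequality holds because no candidate has margin more than
$4$ over $d$. Both $T$ and $L$ meet $X$, as each has $k+1$ members. So $d$
reaches every member of $X\cap(T\cup A)$ in $G_6[X]$, and \eqref{eq:rival}
forces $x\in\Gamma$. Then $P_X(x,d)\ge P_X(d,x)\ge2$, so $X$ contains a path
of arcs from $x$ to $d$.

Every arc that leaves $\Gamma$ starts at $c$, so $c\in X$. For $1\le i\le r$,
every arc that leaves $\Gamma\cup A_1\cup\cdots\cup A_{i-1}$ ends in $A_i$. So
$X$ contains a spoiler $a_{i,e_i}$ for each $i$.

Assume that some $e_i$ has an element $u\notin D$. In $G_6[X]$, candidate $d$
then reaches $c$ by way of a member of $T$, the spoiler $a_{i,e_i}$, and $u$.
From $c$ it reaches all of the nonempty set $X\cap L$, and from there all of
$X\cap U$. So $P_X(d,x)\ge6$, contradicting \eqref{eq:rival}. Hence every
$e_i$ is contained in $D$, and $D\cap U$ is a cover of size at most $k$.
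\end{proof}

\begin{theorem}\label{thm:acdc}
In both winner models, Schulze is resistant to destructive AC+DC control and
to destructive \acu+DC control, even for elections with 36 voters.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:construction} with $\kdc=k$ and with $\kac=r$ or
$\kac=\|A\|\ge r$. Part~(a) gives an attack that succeeds in both models, and
part~(b) applies to an attack that succeeds in either.
\end{proof}

\subsection{Control by Deleting and by Replacing Candidates}

The single-prong problem now follows from the two-prong one.

\begin{theorem}\label{thm:dc}
In both winner models, Schulze is resistant to destructive DC control, even
for elections with 36 voters.
\end{theorem}
\begin{proof}
Combine the \acu+DC case of Theorem~\ref{thm:acdc} with
Theorem~\ref{thm:fold}.
\end{proof}

Two further kinds of candidate control are considered in~\cite{MNN24}. In
control by \emph{replacing} candidates, the attacker deletes at most $k$
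candidates other than $d$ and adds equally many spoilers. In \emph{exact}
control, each budget must be used in full. We handle both by padding with
bottom-ranked candidates, a device of Loreggia et al.~\cite{LNR15}.

\begin{cor}\label{cor:replace}
In both winner models, destructive control in Schulze is NP-complete for
replacing candidates, exact AC, exact DC, and exact AC+DC.
\end{cor}
\begin{proof}
Take a DC instance $(C,V,d,k)$ with $n\ge1$ votes and $k<\|C\|$, and append a
set $J$ of $k$ new candidates to the end of every vote. Every step from $J$ to
$C$ has margin $-n$. So members of $J$ do not affect the values $P_X$ between
members of $C$. Also, $P_X(d,z)=n$ and $P_X(z,d)=-n$ for $z\in X\cap J$. By
Lemma~\ref{lem:witness}, $X$ is successful if and only if $X\cap C$ is.

For replacing, let $J$ be the set of spoilers. For exact DC, start from
$C\cup J$ and require exactly $k$ deletions, so that any unused budget can be
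spent on $J$. For exact AC, start from $\{d\}$, let $(C\cup J)-\{d\}$ be the
spoilers, and require exactly $\|C\|-1$ additions. This leaves out exactly $k$
candidates, just as in exact DC. Exact AC+DC contains the last two problems.
\end{proof}

\subsection{Connection to an Earlier Algorithm}\label{sec:earlier}

As we understand it, the DC algorithm of~\cite{MNN24} looks for a rival who
defeats $d$ after deletions made among that rival's own in-neighbors in the
majority graph. The following example shows that such attacks do not suffice.
The proof of Theorem~\ref{thm:dc} does not depend on this diagnosis.

Take candidates $d,z_1,z_2$ and three disjoint triples $X_1,X_2,X_3$. Give
margin $2$ to the arcs
\[
d\to\{z_1,z_2\},\quad z_1\to X_1,\quad z_2\to X_2,\quad
X_1\to X_2\to X_3\to X_1,\quad X_3\to d,
\]
and to $X_i\to z_j$ whenever $i\ne j$. All other pairs are tied, and two
deletions are allowed. If both $z_1$ and $z_2$ are deleted, then the members
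of $X_3$ defeat $d$. After any other legal attack, some $z_j$ and a member of
each triple remain. Then $d$ reaches everyone in $G_2$ and is a winner. So in
the nonunique-winner model the only successful attack deletes $z_1$ and $z_2$.
Yet no candidate has both of them as in-neighbors.

\section{Fixed-Parameter Tractability}\label{sec:fpt}

In this section we take the attacker's budgets as parameters. We show that
each prong alone is then tractable, but that their combination is not.

We use important separators, which were introduced by Marx~\cite{Mar06}. Let
$d$ and $c$ be distinct vertices of a directed graph $G$. A
\emph{$d$--$c$ separator} is a set $Z$ of vertices, containing neither $d$ nor
$c$, such that $G-Z$ has no path from $d$ to $c$. Let $R(Z)$ be the set of
vertices reachable from $d$ in $G-Z$. A separator $Z$ is \emph{important} if
it is inclusion-minimal and there is no separator $Z'$ with $\|Z'\|\le\|Z\|$
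and $R(Z)\subsetneq R(Z')$.

\begin{lemma}[\cite{CHM13}, building on~\cite{Mar06,CLL09}]\label{lem:important}
A directed graph with $m$ vertices has at most $4^k$ important $d$--$c$
separators of size at most $k$, and they can be listed in time $4^km^{O(1)}$.
\end{lemma}

\begin{theorem}\label{thm:dcfpt}
In both winner models, an instance $I$ of destructive Schulze-DC can be solved
in time $4^{\kdc}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
For each $c\in C-\{d\}$ and each $t$, $-\|V\|\le t\le\|V\|$, we list the
important $d$--$c$ separators $Z$ of $G_{t+\delta}$ of size at most $\kdc$. We
accept if $C-Z$ is successful for one of them. The time bound follows from
Lemma~\ref{lem:important}, and we accept only when we have found an attack.

Suppose that $C-D$ is successful and $\|D\|\le\kdc$. Take $c$, $t$, and $\pi$
from Lemma~\ref{lem:minimal}, with $A'=\emptyset$. Then $D$ is a $d$--$c$
separator of $G_{t+\delta}$, and all vertices of $\pi$ other than $c$ lie in
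$R(D)$. Among the separators $Z$ with $\|Z\|\le\|D\|$ and
$R(Z)\supseteq R(D)$, choose one that maximizes $\|R(Z)\|$ and, subject to
that, minimizes $\|Z\|$. This $Z$ is important, so it is on our list. It is
disjoint from $R(Z)\cup\{c\}$ and hence from $\pi$. Thus $(c,t)$ is a witness
for $C-Z$, and we accept.
\end{proof}

For the two-prong problem we search exhaustively over one prong and optimize
the other, as is done for destructive control of maximin in~\cite{FHH11}.

\begin{theorem}\label{thm:joint}
In both winner models, an instance $I$ of destructive Schulze-AC+DC with
$m=\|C\cup A\|$ can be solved in time
$4^{\kdc}m^{\min(\kac,\kdc)}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
If $\kdc\le\kac$, we try each of the at most $m^{\kdc}$ legal sets $D$ and
apply Theorem~\ref{thm:ac} to $C-D$. Otherwise we try each of the at most
$m^{\kac}$ legal sets $A'$ and apply Theorem~\ref{thm:dcfpt} to $C\cup A'$. In
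the latter case the set $Z$ that is found may contain spoilers. This does no
harm, since adding $A'-Z$ and deleting $Z\cap C$ is a legal attack with the
same result.
\end{proof}

The next theorem shows that the factor $m^{\min(\kac,\kdc)}$ is essentially
unavoidable.

\begin{theorem}\label{thm:lower}
In both winner models, and even for 36 voters, destructive Schulze-AC+DC is
W[2]-hard for the parameter $\kdc$ and W[1]-hard for the parameter
$\kac+\kdc$. Under ETH it cannot be solved in time
$f(\kac+\kdc)\,|I|^{o(\min(\kac,\kdc))}$ for any computable $f$.
\end{theorem}
\begin{proof}
Applied to Hitting Set, the reduction of Theorem~\ref{thm:acdc} has $\kdc=k$.
This proves W[2]-hardness.

Next take an instance of Multicolored Clique with $k\ge3$ classes. We may
assume that every two classes are joined by some edge. Let $U$ be the vertex
set, and for each pair of classes form the family of edges between them. A
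cover meets all $k$ classes, so a cover of size at most $k$ has exactly one
vertex in each. Such a set is a cover if and only if it is a clique.
Lemma~\ref{lem:construction} now gives an equivalent instance with
$\kac=\binom{k}{2}$ and $\kdc=k=\min(\kac,\kdc)$. The remaining two claims
follow.
\end{proof}

\section{Partition of Voters in Bucklin}\label{sec:bucklin}

In destructive control by partition of voters in the ties-promote model
(PV-TP), we are given an election $(C,V)$ and a candidate $d$. The attacker
splits $V$ into $V_1$ and $V_2$. If $W_i$ is the winner set of $(C,V_i)$, then
the final round is $(W_1\cup W_2,V)$. The goal is that $d$ not be a winner, or
not be a unique winner, of the final round.

This resembles a two-prong attack. If $d$ is certain to win one part,
then the attacker selects voters for the other part and thereby adds
candidates to the final round. In~\cite{FHH11}, a system in which the voters
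must coincide with the candidates is used to show that tying these two prongs
together can create hardness. Here the tie comes from the first round. In our
construction the attacker must bring an entire set $Q$ into the final round,
and only an exact cover makes all of $Q$ win together.

\begin{theorem}\label{thm:bucklin}
In both winner models, Bucklin is resistant to destructive PV-TP control.
\end{theorem}
\begin{proof}
Let $(B,\calS)$ be an instance of X3C with $\|B\|=3k$. We may assume $k\ge2$.
Put $h=3k+1$ and $\ell=h+3$. Let $Q=\{q_1,\ldots,q_h\}$, where $q_1$ is new
and $\{q_2,\ldots,q_h\}=B$, and write $q_{h+1}=q_1$. The candidate set $C$
consists of $d$, $Q$, and dummy candidates.

We describe each vote by assigning positions. We say that $q_i$ is
\emph{early} if it is in position $i+2$ and \emph{late} if it is in position
$\ell+i$. So early positions lie strictly between $2$ and $\ell$, and late
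positions lie strictly between $\ell$ and $2h+4$. There are four kinds of
votes.
\begin{enumerate}
\item There are $h$ \emph{pivot} votes $p_1,\ldots,p_h$. Vote $p_i$ has
$q_{i+1}$ first, $d$ second, $q_i$ in position $\ell$, and the rest of $Q$
early. The one exception is that $q_1$ is late in $p_2$.
\item For each $S\in\calS$ there is a \emph{set} vote. It has $S$ late, $Q-S$
early, and $d$ in position $2h+4$.
\item There are $4k$ \emph{blank} votes. They have $Q$ late and $d$ in
position $2h+4$.
\item There are $N=h+\|\calS\|+4k$ \emph{loyal} votes. They have $d$ first and
$Q$ late.
\end{enumerate}
In each vote, the unassigned positions among the first $2h+4$ are filled with
dummies created for that vote alone. The dummies of all other votes follow in
any order. There are $2N$ votes, and the construction takes polynomial time.

The \emph{surplus} of a collection of votes is its number of pivot and loyal
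votes minus its number of set and blank votes. The surplus of $V$ is $2h$.

\begin{claim}\label{cl:surplus}
If $V'\subseteq V$ has surplus at least $2$, then $d$ is the only winner of
$(C,V')$.
\end{claim}
\begin{proof}
The level-2 score of $d$ is a majority. Every other candidate is in the top
two positions of at most one vote, and one vote is not a majority because
$\|V'\|\ge2$.
\end{proof}

\begin{claim}\label{cl:final}
Let $W\subseteq C$. If $Q\not\subseteq W$, then $d$ is the only winner of
$(W\cup\{d\},V)$. If $W=Q$, then $d$ is not a winner of $(W\cup\{d\},V)$.
\end{claim}
\begin{proof}
If $q_{i+1}\notin W$, then $d$ is first in $p_i$ and in the $N$ loyal votes,
which is a majority.

Let $W=Q$. Then $d$ is first in exactly $N$ of the $2N$ votes, so nobody has a
majority at level~1. The level-2 score of $d$ is $N+h$. Candidate $q_1$ is
second in the loyal votes and first in the blank votes, so its level-2 score
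is at least $N+4k>N+h$. Thus level~2 is decisive and $d$ loses.
\end{proof}

We will also need the following scores. Suppose that $V_1$ contains all pivot
votes, and let $\calS'$ be the family of sets whose votes are in $V_1$. In
$(C,V_1)$, the level-$\ell$ scores of $q_1$ and of $b\in B$ are, respectively,
\begin{equation}\label{eq:scores}
h+\|\calS'\|-1
\qquad\text{and}\qquad
h+\|\calS'\|-\|\{S\in\calS'\mid b\in S\}\|.
\end{equation}

Suppose that $\calS'$ is an exact cover. Let $V_1$ consist of all pivot votes,
the $k$ votes for $\calS'$, and $4k-3$ blank votes, so that $\|V_1\|=8k-2$. By
\eqref{eq:scores}, every member of $Q$ has level-$\ell$ score $4k$, which is a
majority. Each is in position $\ell$ exactly once, so its level-$(\ell-1)$
score is $4k-1$, which is not a majority. At level $\ell$, candidate $d$ has
score $h\le4k-1$ and each dummy has score at most $1$. Hence $W_1=Q$. The
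surplus of $V_1$ is at most $h$, so that of $V_2=V-V_1$ is at least $h$. By
Claim~\ref{cl:surplus}, $W_2=\{d\}$. By Claim~\ref{cl:final}, $d$ is not a
winner of the final round.

Conversely, suppose that under some partition $d$ is not a unique winner of
the final round. One part, say $V_2$, has surplus at least $h$, so
$W_2=\{d\}$. By Claim~\ref{cl:final}, $Q\subseteq W_1$. If $V_1$ were empty,
this would force $W_1=C$, and $d$ would be the only final winner by
Claim~\ref{cl:surplus} applied to $V$. So $V_1$ is nonempty.

Let $j$ be the decisive level of $(C,V_1)$. We have $j\ne1$, since two
candidates cannot both have a majority of first places. Each member of $Q$ has
a majority at level $j$ but not at level $j-1$, so it is in position $j$ in
some vote of $V_1$. Now $q_i$ occurs only in positions $1$, $i+2$, $\ell$, and
$\ell+i$. Comparing $q_1$ with $q_2$ gives $j=\ell$. Since $q_i$ is in
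position $\ell$ only in $p_i$, all pivot votes belong to $V_1$. Therefore
\eqref{eq:scores} applies. All members of $Q$ have the same level-$\ell$
score, so each $b\in B$ lies in exactly one member of $\calS'$. That is,
$\calS'$ is an exact cover.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have settled multiprong and single-prong control problems.
Table~\ref{tab:results} lists the results. Combined
with~\cite{PX12,MS13,MNN24}, they show that in the nonunique-winner model
Schulze resists 16 of the 22 standard control types and is vulnerable to the
other six. Combined with~\cite{EFRS15}, they show that in the unique-winner
model Bucklin resists 20 types, exactly the same ones as fallback voting.

\begin{table}[!tbp]
\begin{center}
\small
\begin{tabular}{|l|l|c|l|}
\hline
System & Destructive control type & Result & With budgets as parameters\\
\hline
Schulze & AC, \acu & V & \\
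 & DC & R & FPT for $\kdc$\\
 & AC+DC & R & W[1]-hard for $\kac+\kdc$\\
 & \acu+DC & R & \\
 & replacing candidates & R & \\
 & exact AC, DC, AC+DC & R & \\
\hline
Bucklin & PV-TP & R & \\
\hline
\end{tabular}
\caption{\label{tab:results}The results of this paper, all valid in both
winner models. V marks a problem in P, and R marks an NP-complete problem.}
\end{center}
\end{table}

The natural example in~\cite{FHH11} of two easy prongs with a hard combination
is a medieval system in which the voters are the candidates. Our results show
that, for small budgets, the same phenomenon occurs in a system in everyday
use: Each of AC and DC is fixed-parameter tractable for Schulze, and AC+DC is
not unless $\mathrm{FPT}=\mathrm{W}[1]$.

We have not tried to minimize the number of voters, and it would be
interesting to know the least number for which destructive Schulze-DC is hard.
We also leave open whether the base $4$ in Theorem~\ref{thm:dcfpt} can be
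lowered.

\end{document}
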